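\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Multicolor Ramsey numbers of loose cycles in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-uniform loose cycle $\C_n^k$ is obtained from a graph cycle of length $n$ by adding $k-2$ new vertices to each edge. Omidi and Shahsiah found its two-color Ramsey number for $k\ge 8$ and conjectured a formula for two cycles of arbitrary lengths. We obtain exact values for any number $r$ of colors, provided that the uniformity is not too small in terms of $r$. For $k\geq 3$, $2\le r\le 2k-3$ and large $n$, the $r$-color Ramsey number of $\C^k_n$ is
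\[(k-1)n+(r-1)\Big\lfloor\frac{n-1}{2}\Big\rfloor .\]
For $k\ge 2r-1$ and all $n_1\ge\dots\ge n_r\ge3$ with $n_1$ large, we show that
\[R(\C^k_{n_1},\dots,\C^k_{n_r})=(k-1)n_1+\sum_{i=2}^r\Big\lfloor\frac{n_i-1}{2}\Big\rfloor .\]
Corresponding formulas hold for loose paths and for mixtures of paths and cycles.

\medskip
\noindent{\bf Keywords:} Multicolor Ramsey number, Uniform hypergraph, Loose cycle, Loose path, Stability.\\
AMS subject classification: 05C55, 05C65, 05D10.
\end{abstract}

\section{Introduction}

Let $\HH_1,\dots,\HH_r$ be $k$-uniform hypergraphs. Their \emph{Ramsey number} $R(\HH_1,\dots,\HH_r)$ is the least $N$ such that, however the edges of the complete $k$-uniform hypergraph $\K_N^k$ are colored with $1,\dots,r$, some color $i$ contains a copy of $\HH_i$. When all $\HH_i$ equal $\HH$ we write $R_r(\HH)$. The \emph{loose path} $\PP_n^k$ $(n\ge1)$ and the \emph{loose cycle} $\C_n^k$ $(n\ge3)$ arise from the graph path and the graph cycle with $n$ edges by adding $k-2$ new vertices to each edge. They have $(k-1)n+1$ and $(k-1)n$ vertices, respectively. We call the vertices of the original graph \emph{joints}.

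For two colors these hypergraphs have been studied extensively. Haxell et al.\ \cite{H} for $k=3$, and Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi \cite{GSS} for all $k\ge3$, proved that $R_2(\C_n^k)=(k-\frac12+o(1))n$. Gy\'arf\'as and Raeisi \cite{GR} found the exact values for $n=3,4$. Omidi and Shahsiah \cite{OSconj} then proposed a general formula.

\begin{conjecture}\label{conj}
If $k\ge3$ and $n\ge m\ge3$, then $R(\C_n^k,\C_m^k)=(k-1)n+\lfloor\frac{m-1}{2}\rfloor$.
\end{conjecture}

They proved it for $k=3$ \cite{OS3}, for $m=3$ \cite{OSconj}, for $n=m$ and $k\ge8$ \cite{OSdiag}, and for $k=4$ unless $n=m$ is even \cite{OS4}. Shahsiah \cite{S5} proved it for $k=5$ and $n\ge\lfloor 3m/2\rfloor$.

Much less is known for more colors. The exact results concern short paths and cycles, such as $R_3(\C_3^3)=8$ \cite{GR} and $R_r(\PP_3^3)=r+6$ for $r\le10$ (see \cite{BZ} for references). General bounds for paths are discussed by Dudek and Ruci\'nski \cite{DR}. We know of no earlier exact value for long loose paths or cycles with $k\ge3$ and $r\ge3$. The model for such a result is the following theorem on matchings, first proved by topological methods.

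\begin{theorem}[Alon, Frankl and Lov\'asz \cite{AFL}]\label{afl}
If $\mathcal M$ consists of $n$ disjoint edges of size $k$, then $R_r(\mathcal M)=kn+(r-1)(n-1)$.
\end{theorem}

Our main result is a counterpart of Theorem \ref{afl} for loose paths and cycles.

\begin{theorem}\label{main}
For all $k\ge3$ and $r\ge2$ there is an $n_0$ with the following property. For $1\le i\le r$ let $\HH_i$ be $\PP^k_{n_i}$ or $\C^k_{n_i}$, where $\max_i n_i\ge n_0$. Suppose that
\begin{itemize}
\item[\rm(i)] $k\ge 2r-1$, or
\item[\rm(ii)] $r\le 2k-3$ and $n_1=\dots=n_r$.
\end{itemize}
Then
\begin{equation}\label{formula}
R(\HH_1,\dots,\HH_r)=\max_{1\le j\le r}\Big(|V(\HH_j)|+\sum_{i\ne j}\Big\lfloor\frac{n_i-1}{2}\Big\rfloor\Big).
\end{equation}
\end{theorem}

Two special cases are worth stating separately.

\begin{corollary}\label{cor}
Let $k\ge3$ and $r\ge2$. If $r\le 2k-3$ and $n$ is sufficiently large, then
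\[R_r(\PP_n^k)-1=R_r(\C_n^k)=(k-1)n+(r-1)\Big\lfloor\frac{n-1}{2}\Big\rfloor.\]
If $k\ge2r-1$, $n_1\ge\dots\ge n_r\ge3$ and $n_1$ is sufficiently large, then
\[R(\C^k_{n_1},\dots,\C^k_{n_r})=(k-1)n_1+\sum_{i=2}^r\Big\lfloor\frac{n_i-1}{2}\Big\rfloor .\]
\end{corollary}

The first statement covers three colors in every uniformity $k\ge3$. The case $r=2$ of the second is Conjecture \ref{conj} for every $k\geq 3$, apart from finitely many pairs $(n,m)$ for each $k$.

The lower bound in (\ref{formula}) comes from a standard coloring (compare \cite{GR}). Fix $j$ and take disjoint sets with $|V_j|=|V(\HH_j)|-1$ and $|V_i|=\lfloor\frac{n_i-1}{2}\rfloor$ for $i\ne j$. Give color $j$ to the edges inside $V_j$, and give every other edge the least color $i\neq j$ such that it meets $V_i$. There is no room for $\HH_j$ in color $j$. For $i\ne j$, a path or cycle of color $i$ has at most $2|V_i|<n_i$ edges. So only the upper bound needs a proof.

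Section 2 describes the strategy and the ideas taken from earlier work. Section 3 states the lemmas, whose proofs are collected in Appendix A. Theorem \ref{main} is proved in Section 4, and Section 5 discusses its limits.

\section{Outline of the proof of Theorem \ref{main}}

Let $n=\max_i n_i$ and consider a coloring that contradicts the upper bound. We first show that it resembles the coloring above: there are sets $V_i$ of about the right sizes such that almost every edge with $k-1$ vertices in $V_j$ and its last vertex in $V_i$ has color $i$ (Claim \ref{stable}).

To do so, we apply weak hypergraph regularity. As in the connected matching method of \L uczak \cite{L}, used for loose cycles in \cite{H,GSS}, a large fractional packing in one component of a reduced hypergraph yields a long cycle. Since there is no such cycle, linear programming duality gives small vertex weights that cover every edge of the component. The two heaviest vertices of an edge count only half, because a joint serves two edges of a cycle.

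The overall scheme of dual weights, compression to $r$ points, an equality case and a final treatment of exceptional vertices follows Liu, Turevskii, Wang and Yan \cite{LTWY}. They used it to prove Theorem \ref{afl} for large $n$ without topology. The passage to a limit of the weights follows Kan, Lu and Yuan \cite{KLY}. Cycles require two further ingredients.

The first is a rounding lemma. For matchings one rounds down the $r$ coordinates of the compressed vector, at a loss of up to $1$ per color. Here only $\frac12$ per color may be lost, so some coordinates must be rounded up. Lemma \ref{round} does this by a random choice with deletions, and Lemma \ref{rigid} identifies the case of equality.

The second concerns connectivity. A color may have many components, and compression could move all the mass into a component that the weights do not control. In Lemma \ref{blocks} we compress within a non-convex set, which keeps track of all components with only one equation per color.

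Once Claim \ref{stable} is known, we assign to each vertex a color that is frequent among its edges to $V_j$. Either $|V(\HH_j)|$ vertices receive color $j$, and they span a copy of $\HH_j$ (Case 1), or $\lceil n_i/2\rceil$ vertices receive another color $i$, and they can be linked into a copy of $\HH_i$ (Case 2).

\section{Preliminaries}

Lemmas \ref{reg} and \ref{lll} below are known. The others are proved in Appendix A.

Let $V$ be a finite set. Vectors on $V$ are nonnegative unless we say otherwise. We write $z(S)=\sum_{v\in S}z(v)$ and $|z|=z(V)$, and $\one_S$ is the indicator vector of $S$. A \emph{multiset} is an integer vector $x$, and it is a \emph{$k$-multiset} if $|x|=k$. We identify sets with their indicator vectors. For a vector $w$ of weights, put
\[\Phi(w,x)=w\cdot x-\tfrac12\max\{w\cdot x' : x'\le x\text{ is a multiset with }|x'|\le2\}.\]
We say that $w$ \emph{covers} $x$ if $\Phi(w,x)\ge1$. With $\psi(0)=0$, $\psi(1)=\frac12$ and $\psi(m)=m-1$ for $m\ge2$, we have
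\begin{equation}\label{layer}
\Phi(w,x)=\int_0^\infty\psi\big(x(\{v:w(v)>s\})\big)\,ds .
\end{equation}
Thus $\Phi$ is nondecreasing in both arguments. We also use three immediate facts. First, $\Phi(w,x+x')\le w\cdot x+\Phi(w,x')$. Second, a multiset containing a point of weight at least $2$ is covered. Third,
\begin{equation}\label{light}
\text{if $w\cdot x\le1$, then $w$ does not cover $x$.}
\end{equation}

\begin{lemma}\label{round}
Let $t\ge2$ be an integer. Let $f\in[0,1)^V$ have at most $r$ nonzero coordinates and satisfy $|f|\ge t+\frac{r-3}{2}$. For any vectors $w_1,\dots,w_r$ there is a set $S$ of $t$ points such that, for each $i$, either $w_i(S)=0$ or $\Phi(w_i,S)<w_i\cdot f$.
\end{lemma}

In the next two lemmas $k\ge3$, $r\ge1$ and $b_1,\dots,b_r\in(0,1]$, and we put
\[M=k-\tfrac32+\tfrac12(b_1+\dots+b_r).\]
Moreover, $z$ is a strictly positive vector on $V$, and $w_1,\dots,w_r$ are vectors with $w_i\cdot z\le b_i$. Write $\mathbf w(v)=(w_1(v),\dots,w_r(v))$, and let $\mathbf e_1,\dots,\mathbf e_r$ be the unit vectors of $\mathbb R^r$. We call $z$ \emph{$j$-extremal} if $b_j=1$ and there is a partition $V=V_1\cup\dots\cup V_r$ with
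\[\mathbf w=\frac{\mathbf e_j}{k-1}\ \text{ on }V_j,\quad z(V_j)=k-1,\qquad\qquad
\mathbf w=2\mathbf e_i\ \text{ on }V_i,\quad z(V_i)=\frac{b_i}{2}\quad(i\ne j).\]
This implies $|z|=M$.

\begin{lemma}\label{rigid}
Let $|z|\ge M$, and let $g_0\le z$ be a multiset with $1\le|g_0|\le k$. If every $k$-multiset $x\ge g_0$ is covered by some $w_i$, then $z$ is $j$-extremal for some $j$.
\end{lemma}

Now suppose that for each color $i$ the set $V$ is partitioned into \emph{blocks}: one \emph{main} block $B_i$, possibly empty, and any number of \emph{minor} blocks. Color $i$ \emph{allows} a multiset $x$ if $x$ lies in one of its minor blocks, or if $x$ lies in $B_i$ and is covered by $w_i$.

\begin{lemma}\label{blocks}
Let $|z|=M$ and $\max_i b_i=1$, and let $z(T)\le M/2$ for every minor block $T$. Suppose that {\rm(i)} $k\ge2r-1$, or that {\rm(ii)} $r\le2k-3$ and all $b_i=1$. If every $k$-multiset is allowed by some color, then $z$ is $j$-extremal for some $j$, and $V_j\subseteq B_1\cap\dots\cap B_r$.
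\end{lemma}

In a $k$-uniform hypergraph, the \emph{density} of disjoint vertex sets $U_1,\dots,U_k$ is the number of edges meeting all of them, divided by $\prod_i|U_i|$. These sets form an \emph{$\varepsilon$-regular} tuple if the density changes by at most $\varepsilon$ whenever each $U_i$ is replaced by a subset of size at least $\varepsilon|U_i|$. We use the standard multicolor form of the weak regularity lemma (see \cite{Ch,KLY}).

\begin{lemma}\label{reg}
Given $k$, $r$ and $\varepsilon>0$, there is a $q_0$ such that every $r$-coloring of a sufficiently large $\K_N^k$ has disjoint vertex sets $U_1,\dots,U_q$ of equal size, called clusters, with the following properties. We have $1/\varepsilon\le q\le q_0$, the clusters miss at most $\varepsilon N$ vertices, and all but at most $\varepsilon\binom qk$ of the $k$-sets of clusters are $\varepsilon$-regular in every color.
\end{lemma}

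\begin{lemma}\label{dual}
Let $k\ge3$, $0<d<\frac15$ and $\varepsilon=d^2/k$, and let $L$ be sufficiently large in terms of $k$, $d$ and $q$. Let $\G$ be a $k$-uniform hypergraph with no copy of $\C_m^k$, where $m\ge3$. Let $\R$ be a connected $k$-uniform hypergraph with at least one edge, whose vertices are at most $q$ disjoint $L$-subsets of $V(\G)$ and whose edges are $\varepsilon$-regular in $\G$ with density at least $2d$. Then $m>(1-4d)L$, and some $w:V(\R)\to[0,2]$ covers every edge of $\R$ and satisfies
\[(1-5d)L\,|w|\le m+2k^2q^k .\]
\end{lemma}

The last lemma combines the theorem of Lu and Sz\'ekely on random injections \cite{LS} with the lopsided local lemma \cite{ES}, applied with the parameters $2\Pr(E)$.

\begin{lemma}\label{lll}
Let $\phi$ be a uniformly random bijection between two finite sets. Consider finitely many events, each saying that $\phi$ extends a given nonempty partial bijection. Suppose that for each event $E$, the events whose partial bijections share a domain point or an image point with that of $E$ have total probability at most $\frac14$. Then with positive probability none of the events occurs.
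\end{lemma}

\section{Proof of Theorem \ref{main}}

Fix $k$ and $r$ and suppose that the theorem fails. Then there is a sequence of counterexamples with $n=\max_in_i\to\infty$. Each is an $r$-coloring of $\K_N^k$ with no $\HH_i$ in color $i$, where $N$ is the right side of (\ref{formula}). Asymptotic notation refers to this sequence, and we pass to subsequences freely. We may assume that $n_i/n\to b_i$ for each $i$. Then $\max_i b_i=1$ and
\[N/n\to M=k-\tfrac32+\tfrac12(b_1+\dots+b_r).\]
Note that $r\le2k-3$ under either hypothesis of the theorem.

\begin{claim}\label{stable}
There are a color $j$ with $b_j=1$ and disjoint vertex sets $V_1,\dots,V_r$ with
\[|V_j|=(k-1)n+o(n),\qquad |V_i|=\tfrac12b_in+o(n)\quad(i\ne j),\]
such that for every $i$, including $i=j$, all but $o(n^k)$ of the edges with $k-1$ vertices in $V_j$ and the remaining vertex in $V_i$ have color $i$.
\end{claim}

\noindent{\bf Proof of Claim \ref{stable}.}
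Let $I=\{i:b_i>0\}$. Put $m_i=n_i$ if $\HH_i$ is a cycle and $m_i=n_i+2$ if it is a path. Then color $i$ contains no $\C^k_{m_i}$.

Apply Lemma \ref{reg} with $\varepsilon=d^2/k$ to get $q$ clusters of size $L$. We let $d\to0$ so slowly that $q^k=o(n)$, that $L$ is large enough for Lemma \ref{dual}, and that $m_i\le L/2$ for all $i\notin I$. Let $\R_i$ be the hypergraph on the clusters whose edges are the $k$-sets that are $\varepsilon$-regular in all colors and have density at least $2d$ in color $i$. Every $k$-set that is regular in all colors belongs to some $\R_i$. By the first conclusion of Lemma \ref{dual}, $\R_i$ has no edges if $i\notin I$.

For $i\in I$, take a largest component of $\R_i$ as the main block, where an isolated cluster counts as a component. Lemma \ref{dual} gives weights $w_i$ in $[0,2]$ that cover all edges of this component, vanish outside it, and satisfy $L|w_i|\le b_in+o(n)$. (If it has no edges, take $w_i=0$.) Every other component has at most $q/2$ clusters. Merge these two at a time as long as the union has at most $q/2$ clusters. At most three sets remain, since four would form two disjoint unions of more than $q/2$ clusters each. These sets are the minor blocks. Label the main block $0$ and the minor blocks by elements of $\{1,2,3\}$. By construction, color $i$ allows every edge of $\R_i$.

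The \emph{type} of a cluster lists its label and its weight for each color in $I$. It is a point of the compact space $\Omega=(\{0,1,2,3\}\times[0,2])^I$, and we speak of blocks, weights and allowed multisets in $\Omega$ in the obvious way. Let $\mu_n$ be the measure on $\Omega$ to which each cluster contributes mass $L/n$ at its type. We may assume that $\mu_n$ converges weakly to a measure $\mu$. Then $\mu(\Omega)=M$ and $\int w_i\,d\mu\le b_i$, and each minor block has measure at most $M/2$.

The $k$-tuples of types allowed by no color form an open subset of $\Omega^k$. Its $\mu_n^k$-measure is $o(1)$, because only irregular tuples of clusters and tuples with a repeated cluster contribute. Hence its $\mu^k$-measure is $0$. Being open, it contains no tuple of points of $\supp\mu$. So every $k$-multiset on $\supp\mu$ is allowed by some color.

For $i\in I$, let $\Omega_i$ be the set of types with $\mathbf w=2\mathbf e_i$, and let $\Omega_i^*$ be the set of types with $\mathbf w=\mathbf e_i/(k-1)$ and all labels $0$. The mean of a bounded random vector in a finite-dimensional space is a convex combination of finitely many of its values. So there is a strictly positive vector $z$ on a finite subset of $\supp\mu$ that has the same total mass as $\mu$, gives the same mass to every block and every set $\Omega_i$, $\Omega_i^*$, and gives the same integral to every $w_i$. Lemma \ref{blocks} applies to $z$ with the colors in $I$. It yields a color $j$ with
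\[b_j=1,\qquad \mu(\Omega_j^*)=k-1,\qquad \mu(\Omega_i)=b_i/2\quad(i\in I\setminus\{j\}).\]

Let $O_j$ be the set of types with all labels $0$ and $\|\mathbf w-\mathbf e_j/(k-1)\|_\infty<k^{-2}$. For $i\in I\setminus\{j\}$, let $O_i$ be the set of types with $\|\mathbf w-2\mathbf e_i\|_\infty<k^{-2}$. These sets are open and disjoint and together carry all of $\mu$, so $\mu_n(O_i)\to\mu(O_i)$. Let $V_i$ be the union of the clusters with type in $O_i$, and let $V_i=\emptyset$ for $i\notin I$. These sets have the stated sizes.

Consider an edge $e$ of $\R_{i'}$ with $k-1$ clusters in $V_j$ and the remaining cluster in $V_i$. It lies in the main block of color $i'$, so $w_{i'}$ covers it. If $i'\ne i$, however, then
\[\Phi(w_{i'},e)\le\frac{k-2}{k-1}+\frac{k-1}{k^2}<1 .\]
Hence $i'=i$. So an edge of $\K_N^k$ that violates the claim has two vertices in one cluster, or lies in an irregular tuple, or lies in a tuple in which its color has density less than $2d$. There are $o(n^k)$ such edges. $\square$

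\medskip
Rename the colors so that $j=1$, and put $A=V_1$. For a vertex $v$, let $\rho_i(v)$ be the proportion of the $(k-1)$-subsets $S$ of $A\setminus\{v\}$ for which $S\cup\{v\}$ has color $i$. Put $\beta=2/(2r-1)$. Since $\beta/2+(r-1)\beta=1$, we can partition all $N$ vertices into sets $X_1,\dots,X_r$ such that
\[\rho_1(v)\ge\beta/2\quad(v\in X_1),\qquad \rho_i(v)\ge\beta\quad(v\in X_i,\ i\ge2).\]
By Claim \ref{stable}, all but $o(n)$ vertices $v\in V_i$ have $\rho_i(v)=1-o(1)$, and these must lie in $X_i$. The sets $V_i$ together miss only $o(n)$ vertices. Hence $|X_i\,\triangle\, V_i|=o(n)$, and all but $o(n)$ vertices of $X_i$ have $\rho_i(v)=1-o(1)$.

Since $N\ge|V(\HH_1)|+\sum_{i\ge2}(\lceil n_i/2\rceil-1)$, one of the following cases occurs.

\bigskip
\noindent{\bf Case 1: $|X_1|\ge|V(\HH_1)|$}

\medskip
Choose $X\subseteq X_1$ with $|X|=|V(\HH_1)|$. As $b_1=1$, we have $|X\,\triangle\, A|=o(n)$. Call a $k$-subset of $X$ \emph{wrong} if its color is not $1$. There are $o(n^k)$ wrong sets, and every vertex of $X$ lies in at least $cn^{k-1}$ edges of color $1$ inside $X$, for a constant $c>0$. Let $\delta\to0$ slowly. Then only $o(n)$ vertices lie in more than $\delta n^{k-1}$ wrong sets. We call them \emph{poor}.

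For each poor vertex $v$ in turn, choose two edges of color $1$ in $X$ that meet exactly in $v$ and avoid all other poor vertices and all edges chosen earlier. This is possible because only $o(n)$ vertices have to be avoided. Use these pairs as the images of pairs of consecutive edges of $\HH_1$, leaving at least two edges of $\HH_1$ between any two such pairs. Each remaining edge of $\HH_1$ now has at most one embedded vertex, and the image of that vertex is not poor.

Map the other vertices of $\HH_1$ to the unused vertices of $X$ by a uniformly random bijection. A \emph{bad event} specifies the images of the unembedded vertices of one edge so that this edge becomes wrong. If it specifies $s$ images, its probability is $O(n^{-s})$.

An edge with no embedded vertex has $o(n^k)$ bad events, and an edge with one embedded vertex has $O(\delta n^{k-1})$. So the bad events involving a given vertex of $\HH_1$ have total probability $o(1)$. An unused vertex of $X$ is not poor, and only $o(n)$ edges have an embedded vertex. So the bad events involving a given unused vertex of $X$ have total probability at most
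\[n\cdot O(\delta n^{k-1})\cdot O(n^{-k})+o(n)\cdot O(n^{k-2})\cdot O(n^{-(k-1)})=o(1).\]
Each bad event involves at most $2k$ vertices. By Lemma \ref{lll} there is a copy of $\HH_1$ in color $1$, a contradiction.

\bigskip
\noindent{\bf Case 2: $|X_i|\ge\lceil n_i/2\rceil$ for some $i\ge2$}

\medskip
Put $\tau=\lceil n_i/2\rceil$, choose $X\subseteq X_i$ with $|X|=\tau$, and let $Y=A\setminus X$. Then $|Y|=(k-1)n+o(n)$. The \emph{link} of $v\in X$ is the family of $(k-1)$-subsets $S$ of $Y$ such that $S\cup\{v\}$ has color $i$. It has density at least $\beta-o(1)$. Let $\delta\to0$ slowly, and call $v$ \emph{rich} if its link has density at least $1-\delta$, and \emph{poor} otherwise. Only $o(n)$ vertices of $X$ are poor.

Define the constant $\eta>0$ by $\beta-k\eta=1/r$. Let $Y_v$ be the set of vertices of $Y$ that lie in at least $\theta\binom{|Y|-1}{k-2}$ members of the link of $v$, where $\theta=1-\sqrt\delta$ for rich $v$ and $\theta=\eta$ for poor $v$. If $v$ is rich, then $|Y_v|\ge(1-\sqrt\delta)|Y|$. If $v$ is poor, then at most $(k-1)\eta\binom{|Y|}{k-1}$ members of its link meet $Y\setminus Y_v$, and so $(|Y_v|/|Y|)^{k-1}\ge1/r$. In both cases
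\[|Y_v|\ge\alpha|Y|,\qquad\text{where }\alpha=r^{-1/(k-1)}.\]
Since $r\le2k-3<2^{k-1}$, we have $\alpha>\frac12$. Thus any two of the sets $Y_v$ share at least $(2\alpha-1)|Y|$ vertices.

\begin{claim}\label{odd}
If $\HH_i$ is a cycle, then $X$ can be ordered as $v_1,\dots,v_\tau$ so that some member of the link of $v_\tau$ contains distinct vertices $y_{\tau-1}\in Y_{v_{\tau-1}}$ and $y_0\in Y_{v_1}$.
\end{claim}

\noindent{\bf Proof of Claim \ref{odd}.}
Under hypothesis (ii) we have $\tau\ge n/2$, and it suffices to take $v_{\tau-1}$, $v_\tau$ and $v_1$ rich.

Under hypothesis (i), take any order and put $h=\lfloor\frac{k-1}{2}\rfloor$. Then $h\ge r-1$, so $r\le2^h$ and $\alpha^2\ge\frac12$. Choose $k-1$ vertices of $Y$ uniformly and independently, and split the first $2h$ of them into $h$ ordered pairs. Each pair lies in $Y_{v_{\tau-1}}\times Y_{v_1}$ with probability at least $\frac12$. So the probability that no pair does is at most $2^{-h}\le1/r$. The chosen vertices are distinct and form a member of the link of $v_\tau$ with probability at least $\beta-o(1)>1/r$. The claim follows. $\square$

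\medskip
Order $X$ as in Claim \ref{odd}, or arbitrarily if $\HH_i$ is a path. We look for joints $y_0,\dots,y_\tau\in Y$ with $y_{s-1},y_s\in Y_{v_s}$ for each $s$. They are to be distinct, except that $y_\tau=y_0$ if $\HH_i$ is a cycle. We also extend each pair $\{y_{s-1},v_s\}$ and $\{v_s,y_s\}$ to an edge of color $i$ by $k-2$ new vertices of $Y$. This produces $\PP^k_{2\tau}$, which contains $\PP^k_{n_i}$, or it produces $\C^k_{2\tau}$. If $\HH_i$ is the odd cycle $\C^k_{2\tau-1}$, we use the single edge of Claim \ref{odd} in place of the two edges at $v_\tau$, and we impose no condition involving $Y_{v_\tau}$.

All choices can be made greedily, in the following order. First fix the edge of Claim \ref{odd}, if it is needed. Next choose the joints and edges at the poor vertices. During this stage only $o(n)$ vertices are in use. Each joint has at least $(2\alpha-1)|Y|$ candidates and each pair has at least $\eta\binom{|Y|-1}{k-2}$ extensions, so the used vertices can be avoided.

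Finally choose the remaining joints and edges, whose conditions involve only rich vertices. Now all but $o(n)$ vertices of $Y$ are candidates for a joint, and all but $o(n^{k-2})$ of its $(k-2)$-subsets extend a given pair. The whole construction uses at most $(2k-3)\tau+1\le(k-\frac32)n+k$ vertices of $Y$, so at least $n/3$ of them are always free. We obtain $\HH_i$ in color $i$, a contradiction. $\hfill\blacksquare$

\section{Concluding remarks and open problems}

Our proof uses regularity and compactness and gives no useful value of $n_0$. It therefore does not replace the results of \cite{OS3,OSdiag} for short cycles. It would be good to know whether the formulas of Corollary \ref{cor} hold for all lengths at least $3$ when $k$ is large in terms of $r$.

We do not claim that the ranges of $r$ in Theorem \ref{main} are best possible. Lemmas \ref{round} and \ref{rigid} hold for every $r$. The restrictions are used only in Lemma \ref{blocks} and in Case 2, and in both places they serve to control connectivity. What is the largest $r$ for which (\ref{formula}) holds for long $k$-uniform cycles?

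Let $\tau(\HH)$ be the least size of a vertex set meeting all edges of $\HH$. Both Theorem \ref{afl} and the first part of Corollary \ref{cor} say that $R_r(\HH)=|V(\HH)|+(r-1)(\tau(\HH)-1)$. This formula does not extend to all loose trees, even for three colors. Let $\HH$ have $m$ edges and $(k-1)m+1$ vertices, none of them isolated. Take nonnegative integers with $c_1+c_2+c_3=k-2$ and disjoint sets with $|V_i|=c_im+\lfloor m/2\rfloor$. Every $k$-subset of their union has at most $c_i$ vertices in $V_i$ for some $i$, and we give it such a color $i$. Any $m$ edges of one color then span at most $(k-1)m$ vertices. Hence $R_3(\HH)>(k-2)m+3\lfloor m/2\rfloor$, and the formula fails whenever $\tau(\HH)<m/4$. We leave open the problem of describing the loose trees for which it holds.

\section{Appendix A}

\noindent{\bf Proof of Lemma \ref{round}.}
Call a set $S$ \emph{safe} for $w$ if $w(S)=0$ or $\Phi(w,S)<w\cdot f$. Subsets of safe sets are safe, so it is enough to find a set of at least $t$ points that is safe for every $w_i$.

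Let $P=\{v:f(v)>\frac12\}$. Then
\begin{equation}\label{excess}
\sum_{v\in P}\big(f(v)-\tfrac12\big)\ge|f|-\tfrac r2\ge t-\tfrac32 .
\end{equation}
Each term is less than $\frac12$, so $|P|\ge2t-2\ge t$. Let $S_0$ consist of $t$ points of $P$ with the largest values of $f$. If $f(S_0)>t-1$, then $f(J)>\psi(|J|)$ for every nonempty $J\subseteq S_0$, and by (\ref{layer}) the set $S_0$ is safe for every $w$. Otherwise the average of $f$ on $P$ is at most $1-1/t$. Then (\ref{excess}) gives $|P|(\frac12-\frac1t)\ge t-\frac32$, so $t\ge3$ and
\begin{equation}\label{nine}
|P|\ge\frac{t(2t-3)}{t-2}=9+\frac{2(t-3)^2}{t-2}\ge9 .
\end{equation}

Call $v$ a \emph{candidate} if $f(v)>\frac13$. Form a random set $S$ by including each candidate $v$ independently with probability $f(v)-\frac13$.

\begin{claim}\label{delete}
Let $v_1,\dots,v_m$ be distinct candidates with weights $a_s=w(v_s)$, where $a_1\ge\dots\ge a_m>0$. Put $a_{m+1}=0$ and $J_s=\{v_1,\dots,v_s\}$. Suppose that $\sigma>-1$ and that numbers $F_1,\dots,F_m$ satisfy
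\[F_s>\tfrac12,\qquad F_s\ge f(J_s)+\sigma,\qquad \sum_{s=1}^m(a_s-a_{s+1})F_s\le w\cdot f .\]
Then $S\cap J_m$ can be made safe for $w$ by deleting points whose expected number is at most $16^{-\sigma}/15$.
\end{claim}

\noindent{\bf Proof of Claim \ref{delete}.}
The minimum of $16^u-15u$ over real $u$ is $\frac{15}{\ln16}\big(1-\ln\frac{15}{\ln16}\big)=-3.72\ldots$. Hence $1+15(u-\frac13)\le16^u$ for all $u$. It follows that $16^{|S\cap J_s|-f(J_s)}$, for $s=0,\dots,m$, is a nonnegative supermartingale starting at $1$.

Let $D$ be the least nonnegative integer such that $|S\cap J_s|-D<f(J_s)+\sigma+1$ for all $s$. If $D\ge p$ for an integer $p\ge1$, then $|S\cap J_s|-f(J_s)\ge p+\sigma$ for some $s$. By the maximal inequality this has probability at most $16^{-p-\sigma}$. Summing over $p$ gives $\mathbb ED\le16^{-\sigma}/15$.

Delete the first $D$ points of $S\cap J_m$ and call the rest $S'$. If $|S'\cap J_s|\le1$, then $\psi(|S'\cap J_s|)\le\frac12<F_s$. Otherwise $\psi(|S'\cap J_s|)=|S\cap J_s|-D-1<F_s$. Since $a_m>0$, (\ref{layer}) gives $\Phi(w,S')<\sum_s(a_s-a_{s+1})F_s\le w\cdot f$. $\square$

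\medskip
Fix $w=w_i$. Let $v_1,\dots,v_m$ be all the candidates of positive weight, with notation as in the claim. If $m=0$, no deletion is needed. Otherwise put $\delta=\frac12-f(v_1)$, and note that
\[B:=\sum_s(a_s-a_{s+1})f(J_s)=\sum_sa_sf(v_s)\le w\cdot f .\]

\noindent{\bf Case 1: $\delta<0$.} Apply the claim with $\sigma=0$ and $F_s=f(J_s)$. The expected number of deletions is at most $\frac1{15}$.

\medskip
\noindent{\bf Case 2: $\delta\ge0$, $m\ge2$ and $6\delta a_1\le a_2$.} Take $\sigma=-\frac16$, $F_1=\frac12+\xi$ with $\xi>0$ small, and $F_s=f(J_s)-\frac16>\frac12$ for $s\ge2$. Then
\[\sum_s(a_s-a_{s+1})F_s=B+(a_1-a_2)(\delta+\xi)-a_2/6\le B,\]
because $(a_1-a_2)\delta<a_2/6$. The expected number of deletions is at most $16^{1/6}/15<\frac19$.

\medskip
\noindent{\bf Case 3: $\delta\ge0$, and either $m=1$ or $6\delta a_1>a_2$.} We say that the index $i$ \emph{bans} $v_1$. All banned points will be removed from $S$. If $m=1$, nothing more is needed. If $m\ge2$, then $\delta>0$, and we apply the claim to $v_2,\dots,v_m$ with
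\[\sigma=\frac{a_1f(v_1)}{a_2}>\max\Big\{\frac13,\frac1{18\delta}\Big\},\qquad F_s=f(\{v_2,\dots,v_s\})+\sigma\quad(2\le s\le m).\]
Here $F_s>\frac23$ and $\sum_{s\ge2}(a_s-a_{s+1})F_s=B$. Since $16^\sigma\ge2\sigma$, the expected number of further deletions is at most $1/(30\sigma)$. This is less than both $\frac19$ and $\delta$.

\medskip
Let $K$ be the set of banned points. Remove from $S$ all of $K$ and all points deleted for any index. The resulting set $S^*$ is safe for every $w_i$. Since $K\cap P=\emptyset$, (\ref{nine}) gives $r-|K|\ge9$.

For each $v\in K$ select one index that bans it. The selected indices are distinct, and the one for $v$ causes at most $\frac12-f(v)$ further deletions in expectation. Each of the other $r-|K|$ indices causes fewer than $\frac19$. Also, at most $r-|K|$ points outside $K$ have $f>0$. Therefore
\begin{align*}
\mathbb E|S^*|&>f(V\setminus K)-\frac{r-|K|}{3}-\sum_{v\in K}\Big(\frac12-f(v)\Big)-\frac{r-|K|}{9}\\
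&=|f|-\frac r2+\frac{r-|K|}{18}\ \ge\ t-1 .
\end{align*}
So $|S^*|\ge t$ for some outcome. $\hfill\blacksquare$

\bigskip
\noindent{\bf Proof of Lemma \ref{rigid}.}
For each $i$ with $b_i<1$, add a new point $u_i$ with $z(u_i)=(1-b_i)/2$ and $\mathbf w(u_i)=2\mathbf e_i$. Every multiset containing $u_i$ is covered, so the hypotheses now hold with all $b_i$ replaced by $1$. If the enlarged vector is $j$-extremal, then no point $u_j$ was added and each added $u_i$ lies in $V_i$. The original vector is then $j$-extremal too. So we may assume that all $b_i=1$ and $M=k+\frac{r-3}{2}$.

Consider the polyhedron $\Pi=\{y\ge g_0: w_i\cdot y\le1\text{ for all }i\}$, which contains $z$. No point $v$ has $\mathbf w(v)=0$, since by (\ref{light}) the multiset $g_0+(k-|g_0|)\one_v$ would be uncovered. Hence $\Pi$ is bounded. Let $y$ be a vertex of $\Pi$ that maximizes $|y|$. At most $r$ coordinates of $y$ exceed those of $g_0$. Write $y=g+f$, where $g=\lfloor y\rfloor\ge g_0$, and put $t=k-|g|$. Then $f$ has at most $r$ nonzero coordinates and $|f|\ge t+\frac{r-3}{2}$.

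If $t\le0$, then any $k$-multiset between $g_0$ and $g$ is uncovered by (\ref{light}). If $t\ge2$, take $S$ from Lemma \ref{round}. For each $i$, either $w_i\cdot(g+\one_S)\le1$ or
\[\Phi(w_i,g+\one_S)\le w_i\cdot g+\Phi(w_i,S)<w_i\cdot y\le1,\]
so $g+\one_S$ is uncovered. Hence $t=1$ and $|f|\ge\frac{r-1}{2}$.

Let $a_i$ be the maximum of $w_i$ on $\supp g$. For any point $v$ we have $\Phi(w_i,g+\one_v)\le w_i\cdot g+\frac12(w_i(v)-a_i)$. So if $w_i$ covers $g+\one_v$, then
\begin{equation}\label{key}
w_i\cdot f\le1-w_i\cdot g\le\tfrac12\big(w_i(v)-a_i\big),
\end{equation}
and also $w_i(v)>0$ by (\ref{light}).

Take any $v\in\supp g$ and an index $j$ such that $w_j$ covers $g+\one_v$. By (\ref{key}), $w_j\cdot f=0$ and $w_j\cdot g=1$. For each $i$, let $E_i$ be the set of $u\in\supp f$ such that $w_i$ covers $g+\one_u$. Then $E_j=\emptyset$, and the other $r-1$ sets have union $\supp f$. If $E_i\ne\emptyset$ and $c_i>0$ is the minimum of $w_i$ on $E_i$, then (\ref{key}) gives
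\begin{equation}\label{chain}
c_if(E_i)\le w_i\cdot f\le1-w_i\cdot g\le\tfrac12(c_i-a_i).
\end{equation}
So $f(E_i)\le\frac12$ for all $i$. As $|f|\ge\frac{r-1}{2}$, the sets $E_i$ with $i\ne j$ partition $\supp f$, each has $f(E_i)=\frac12$, and $|y|=M$.

Equality now holds throughout (\ref{chain}). For $i\ne j$ this gives $a_i=0$, then $c_i=2$, and then $w_i=2\cdot\one_{E_i}$ on $\supp y$. Consequently only $w_j$ can cover $g+\one_v$ when $v\in\supp g$, and (\ref{key}) shows that $w_j$ is constant on $\supp g$. Since $w_j\cdot g=1$ and $|g|=k-1$, the constant is $1/(k-1)$. Thus $y$, restricted to its support, is $j$-extremal.

The index $j$ is determined by the weights on $\supp g_0$, so it is the same for all maximizing vertices $y$. Finally, $|z|\ge M$ shows that $z$ also maximizes the total mass in $\Pi$. So $z$ is a convex combination of these vertices, and it is $j$-extremal. $\hfill\blacksquare$

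\bigskip
\noindent{\bf Proof of Lemma \ref{blocks}.}
Under either hypothesis we have $r\le2k-3$ and
\[\max\{r,k-1\}\le M\le2k-3.\]
Let $\mathcal Z$ be the set of vectors $y$ on $V$ with $|y|\le2k-2$ such that, for each color $i$,
\begin{itemize}
\item every minor block $T$ of color $i$ has $y(T)\le|y|/2$, and
\item either $w_i\cdot y\le b_i$, or some minor block $T$ of color $i$ has $y(T)=|y|/2$.
\end{itemize}
This set is compact and contains $z$. Let $\mathcal Z^*$ consist of its members of maximum total mass. Let $y$ be an extreme point of the convex hull of $\mathcal Z^*$. Then $y\in\mathcal Z^*$ and $|y|\ge M$. Put $s=|\supp y|$.

\begin{claim}\label{support}
Either $s\le r$, or $s=r+1$ and $|y|=2k-2$.
\end{claim}

\noindent{\bf Proof of Claim \ref{support}.}
We impose one homogeneous linear equation per color on a signed vector $h$ supported on $\supp y$. If color $i$ has a minor block $T$ with $y(T)=|y|/2$, we require $h(T)=h(V)/2$. If it has a second such block $T'$, then $\supp y\subseteq T\cup T'$, so $h(T')=h(V)/2$ follows. If it has no such block, we require $w_i\cdot h=0$.

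For a solution $h$ and small $\xi>0$, both vectors $y\pm\xi h$ satisfy all conditions defining $\mathcal Z$, except possibly the bound on the total mass. As $y$ is extreme, no nonzero solution has $h(V)=0$. So the solution space has dimension at most $1$, and $s\le r+1$. If $|y|<2k-2$, then by the maximality of $|y|$ no solution has $h(V)\ne0$ either, and $s\le r$. $\square$

\medskip
In both alternatives $|y|\ge s$, so the set $G=\{v:y(v)\ge1\}$ is nonempty. Fix $a\in G$, and let $T_i$ be the block of color $i$ that contains $a$. Put $g_0=\one_G$ under hypothesis (i), and $g_0=\one_a$ otherwise. Then $g_0\le y$ and $1\le|g_0|\le k$, because (i) implies $r+1\le k$.

For each $i$ we define a vector $w_i'$ with $w_i'\cdot y\le b_i$ that covers every $k$-multiset $x\ge g_0$ allowed by color $i$. Note that such an $x$ lies in $T_i$.
\begin{itemize}
\item Suppose that $y(T_i)>|y|/2$. Then $T_i=B_i$, and every minor block of color $i$ has mass less than $|y|/2$. Hence $w_i\cdot y\le b_i$, and we take $w_i'=w_i$.
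\item Suppose that $y(T_i)\le|y|/2$ and (i) holds. By Claim \ref{support} and $|y|\ge k-1\ge2r-2$, we have $|y|\ge2(s-1)$. The mass outside $G$ is zero or less than $s-1$, so $y(G)>|y|/2$ and $G\not\subseteq T_i$. Thus color $i$ allows no $x\ge g_0$, and we take $w_i'=0$.
\item Suppose that $y(T_i)\le|y|/2$ and (i) fails, so that (ii) holds. Take $w_i'=\one_{T_i}/(k-1)$. It covers every $k$-multiset in $T_i$, and $w_i'\cdot y\le|y|/(2k-2)\le1=b_i$.
\end{itemize}
By Lemma \ref{rigid}, the restriction of $y$ to its support is $j$-extremal for the weights $w_i'$, for some $j$. In particular $|y|=M<2k-2$, so $s\le r$. The $r$ parts of the partition have positive mass, so each is a single point. Since $y(a)\ge1$, the $j$th part is $\{a\}$, and $y(a)=k-1>|y|/2$. Therefore the first of the three situations holds for every color: $a\in B_i$ and $w_i'=w_i$. We call $a$ a \emph{center of color $j$}.

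We have shown that the maximum mass in $\mathcal Z$ is $M$. So $z\in\mathcal Z^*$, and $z$ is a convex combination of extreme points of the kind just described. It remains to check that they all have the same $j$. Suppose that $a$ and $a'$ are centers of different colors $j$ and $j'$, and let $x=(k-1)\one_a+\one_{a'}$. This multiset lies in no minor block. Moreover,
\[\Phi(w_j,x)=\frac{k-2}{k-1},\qquad\Phi(w_{j'},x)=\frac1{2(k-1)},\]
and all other weights vanish on $x$. So no color allows $x$, a contradiction. $\hfill\blacksquare$

\bigskip
\noindent{\bf Proof of Lemma \ref{dual}.}
We refer to the vertices of $\R$ as clusters.

\begin{claim}\label{embed}
There is no map $\phi:V(\C_m^k)\to V(\R)$ that sends every edge onto an edge of $\R$ and sends at most $(1-4d)L$ vertices to each cluster.
\end{claim}

\noindent{\bf Proof of Claim \ref{embed}.}
Given such a map, we embed $\C_m^k$ in $\G$, with each vertex $u$ going into $\phi(u)$. Let the edges be $e_1,\dots,e_m$, where $e_i$ contains the joints $x_i$ and $x_{i+1}$, and $x_{m+1}=x_1$. For $x\in e_i$, a \emph{target} for $(e_i,x)$ is a choice of sets $W_u\subseteq\phi(u)$ of size at least $\varepsilon L$, one for each $u\in e_i\setminus\{x\}$. Unless stated otherwise, these sets have size $\ell=\lceil dL\rceil$. A vertex of $\phi(x)$ is \emph{typical} for the target if it lies in at least $d\prod_u|W_u|$ edges of $\G$ that meet every $W_u$. By regularity, fewer than $\varepsilon L$ vertices of $\phi(x)$ are not typical.

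Choose disjoint targets for $(e_1,x_1)$ and $(e_m,x_1)$, and embed $x_1$ at a vertex typical for both. There are at least $d\ell^{k-1}$ edges from $x_1$ into the second target, and any other vertex lies in at most $\ell^{k-2}$ of them. Since $(k-1)\varepsilon L<d\ell$, we can greedily select $\lceil\varepsilon L\rceil$ of these edges that pairwise meet only in $x_1$. Reserve their vertices, and let $Q$ be the set of reserved vertices in $\phi(x_m)$.

Now let $1\le i\le m-2$. Suppose that $x_i$ has been embedded and is typical for a target for $(e_i,x_i)$ consisting of unused, unreserved vertices. Choose a target for $(e_{i+1},x_{i+1})$ that avoids the current target and all used or reserved vertices, except that we take $W_{x_m}=Q$ when $i=m-2$. There is room for it, because $4dL-\lceil\varepsilon L\rceil-\ell\ge\ell$. At least $d\ell>\varepsilon L$ vertices of $W_{x_{i+1}}$ lie in an edge from $x_i$ into the current target. One of them is typical for the new target, and we embed $e_i$ on a corresponding edge.

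Finally, embed $e_{m-1}$ on any edge from $x_{m-1}$ into its target. This places $x_m$ in $Q$, and the reserved edge through that vertex serves as $e_m$. So $\G$ contains $\C_m^k$, a contradiction. $\square$

\medskip
Let $\Gamma$ be the graph on the clusters in which two clusters are adjacent if they lie in a common edge of $\R$. Consider a closed walk of length $m$ in $\Gamma$, with each step labeled by an edge of $\R$ containing its two ends. It defines a map that sends the edges of $\C_m^k$ onto edges of $\R$: the joints follow the walk, and the other $k-2$ vertices of each edge go to the other clusters of its label.

Since $k\ge3$, there is such a walk inside a single edge of $\R$. It sends at most $m$ vertices to each cluster. So Claim \ref{embed} gives $m>(1-4d)L$, and in particular $m\ge2q+3$.

Next take a variable $\lambda(e,p)\ge0$ for each edge $e$ of $\R$ and each pair $p\subseteq e$. Let $\nu$ be the maximum of $\sum\lambda(e,p)$ subject to
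\[\sum_{e,p}\lambda(e,p)\big(\one_e(U)-\tfrac12\one_p(U)\big)\le1\qquad\text{for every cluster }U,\]
and fix an optimal $\lambda$. By duality there is a vector $w$ with $|w|=\nu$ and $w(e)-\frac12w(p)\ge1$ for all $e$ and $p$. This says that $w$ covers every edge of $\R$. It still does so if all weights above $2$ are lowered to $2$. It therefore suffices to show that $(1-5d)L\nu\le m+2k^2q^k$. Suppose not.

The graph $\Gamma$ is connected and contains a triangle. Traverse a spanning tree twice, and add the triangle if $m$ is odd. This gives a closed walk through all clusters, whose length is at most $2q+3$ and has the parity of $m$. Label its steps by any edges that contain them.

For each $(e,p)$ we may insert into this walk up to $\lfloor\frac12(1-5d)L\lambda(e,p)\rfloor$ trips forth and back along $p$, with both steps labeled $e$. The number of available trips is at least $\frac12(1-5d)L\nu-k^2q^k>m/2$, so we can make the length exactly $m$. One trip sends $2\cdot\one_e(U)-\one_p(U)$ additional vertices to a cluster $U$. Hence each cluster receives at most
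\[(1-5d)L+2q+3\le(1-4d)L\]
vertices. This contradicts Claim \ref{embed}. $\hfill\blacksquare$

\end{document}
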